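# The Exact Deviation Equation and the Terminal Speed of Relative Motion

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized Jacobi equation, which is of first order in the separation of two geodesics, predicts that free motion along the axis of a rotating mass is attracted to the relative speed $c/\sqrt2$. In this paper the terminal speed is determined to all orders in the separation. For rectilinear motion under stretching tides, every attractor of the exact equation is shown to be lightlike, and a necessary and sufficient condition for its existence is given when the tides are weak and uniform. In the Kerr field, the Fermi velocity of a particle launched in any outward direction by an observer escaping along the axis is proved to have a limit. This limit is calculated, and no speed is an attractor. In contrast, a Kasner spacetime with the same generalized Jacobi equation as the Schwarzschild problem has an attractor with speed $\approx0.85c$.

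## 1 Introduction

The speed of an astrophysical jet is inferred from the displacement of its bright features against the surrounding medium. In the simplest model, a feature and a particle of the medium both follow geodesics, and the speed is the rate of change of their distance in the Fermi frame of the latter. To first order in this distance $X$, and for arbitrary $V=dX/dT$, the motion obeys the generalized Jacobi equation [1–3]. For motion along a line it reads

$$\ddot X+k(T)(1-2V^2)X=0,\tag{1}$$

where $k$ is the curvature on the reference worldline. Equation (1) admits uniform motion with $V=1/\sqrt2$. Chicone and Mashhoon [3] showed that this motion attracts nearby solutions when the reference particle escapes along the Kerr axis with zero speed at infinity, and they proposed $1/\sqrt2$ as the terminal speed of a force-free jet. The proposal was developed in [4, 5], and the critical speed continues to be studied as a local attractor [6, 7].

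A terminal speed, however, is a limit in which the separation grows without bound. It was recognized in [5] that the higher-order tidal terms do not vanish at the critical speed and that all of them would be needed to follow the motion further. The exact problem was then solved in the de Sitter and Gödel spacetimes [8], while the Schwarzschild case was treated there by Taylor expansion. To our knowledge, the terminal speed relative to an observer escaping from a black hole has not been found, nor has it been shown that the particle stays in the observer's Fermi chart. Both questions can be answered without an explicit coordinate transformation.

In Section 2 the exact equation of rectilinear relative motion is written in Hamiltonian form and its attractors are characterized. For weak and uniform tides, the integral condition of [3] turns out to be necessary and sufficient for an attractor, but the attracting speed is that of light. Section 3 exhibits an exact attractor in a Kasner spacetime.

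Our main result is obtained in Section 4. Consider the marginally bound observer of [3], and let a particle be launched with speed $V_0$ at an angle $\alpha\le\pi/2$ to the Kerr axis, at a point where the escape speed is $u_0$. Then its Fermi velocity converges, and its terminal speed $V_\infty$ is given exactly by

$$\frac1{\sqrt{1-V_\infty^2}}=\frac{1+u_0V_0\cos\alpha}{\sqrt{1-V_0^2}}.$$

The corresponding law is derived for every escaping observer on the axis. For radial motion we also bound the speed at all intermediate times.

Section 5 discusses the results. We set $G=c=1$.

## 2 Exact deviation equation

Rectilinear relative motion takes place on a totally geodesic timelike surface containing the reference geodesic. The Fermi coordinates $(T,X)$ of such a surface are those of the spacetime restricted to it. A particle is said to be *launched* if $X(T_0)=0$ and $V(T_0)=V_0$ with $0<V_0<1$. We take $T_0>0$ and write $\Gamma_0=(1-V_0^2)^{-1/2}$.

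### 2.1 Hamiltonian form

The curves $T=\text{constant}$ are unit-speed geodesics, and $\partial_T$ is a Jacobi field normal to them. Thus $\partial_T=Nn$, where $n$ is their future unit normal, and

$$ds^2=-N^2dT^2+dX^2,\qquad N_{XX}=\kappa N,\quad N(T,0)=1,\quad N_X(T,0)=0.\tag{2}$$

Here $\kappa(T,X)$ is the Gaussian curvature and $k(T)=\kappa(T,0)$. The lapse $N$ is the Fermi speed of light.

The isoenergetic reduction of [3] gives the Hamiltonian $H=N\sqrt{1+p^2}$. With $p=\sinh\psi$, Hamilton's equations become

$$\dot X=N\tanh\psi,\qquad \dot\psi=-N_X.\tag{3}$$

The variable $\psi$ is the rapidity measured by observers at fixed $X$. The first equation is the relation between Fermi and kinematic velocities obtained for Robertson–Walker spacetimes in [9]. Elimination of $\psi$ yields

$$\ddot X=-NN_X+2\frac{N_X}{N}V^2+\frac{N_T}{N}V.\tag{4}$$

### 2.2 Generalized Jacobi equation

Since $N=1+\frac12kX^2+O(X^3)$, the part of (4) that is linear in $X$ is equation (1). For later comparison, let us put the local attraction result of [3] in global form. *If $k\le0$, a launched solution of (1) with $V_0\ne1/\sqrt2$ satisfies $V\to1/\sqrt2$ if and only if*

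$$\int_{T_0}^\infty T\,|k(T)|\,dT=\infty.\tag{5}$$

Indeed, $V$ cannot cross $1/\sqrt2$, and it moves toward this value while $X\ge0$. It therefore stays between $V_0$ and $1/\sqrt2$, so $X$ lies between two positive multiples of $T-T_0$. The assertion follows by integrating the identity $\frac{d}{dT}\ln|1-2V^2|=4kVX$ (cf. [5]).

### 2.3 Attractors

We return to the exact system (3). Let $\mathcal D$ be the region between the reference worldline and the outgoing light ray from the launch event. In this subsection we assume that the Fermi chart contains $\mathcal D$ for all $T\ge T_0$ and that the tides are stretching, that is, $\kappa\le0$ on $\mathcal D$.

By (2), $N$ is concave in $X$, with $N_X\le0$ and $0<N\le1$. Hence $\psi$ is nondecreasing and $0<V<N$. Every launched particle therefore remains in $\mathcal D$, with $X\le T-T_0$.

Consider two particles launched at the same event, the second with the larger speed. We claim that *$X_1<X_2$ for $T>T_0$ and that $\psi_2-\psi_1$ never decreases.* The inequality holds just after the launch, and as long as it holds, concavity gives

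$$\dot\psi_2-\dot\psi_1=N_X(T,X_1)-N_X(T,X_2)\ge0.$$

At a first meeting we would have $V_2-V_1=N(\tanh\psi_2-\tanh\psi_1)>0$, which is impossible when $X_2-X_1$ reaches zero from above. This proves the claim.

An attractor of speed requires different particles to have the same terminal speed. This can happen in only one way: *if $V_1$ and $V_2$ have a common limit $v$, then $N(T,X_2)\to v$ as well.* The common terminal speed is thus the limiting Fermi speed of light along the faster worldline.

To prove this, write $N_j=N(T,X_j)$. If $\psi_2\to\infty$, the result follows from $V_2=N_2\tanh\psi_2$. Otherwise, by the claim, the two rapidities have finite limits $0<\beta_1<\beta_2$, and $N_j\to v\coth\beta_j$. For $v=0$ this is the desired result. For $v>0$, the difference $N_1-N_2$ has a positive limit, whereas $X_2-X_1=o(T)$. By concavity,

$$\dot\psi_2=-N_X(T,X_2)\ge\frac{N_1-N_2}{X_2-X_1}\ge\frac1T$$

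for large $T$. This contradicts the boundedness of $\psi_2$ and completes the proof. The de Sitter solution of [8], where both $V$ and $N$ tend to zero, is a special case.

Suppose next that the tides are uniform and weak, in the sense that for some constant $C$

$$C^{-1}|k(T)|\le|\kappa(T,X)|\le C|k(T)|\ \text{ on }\mathcal D,\qquad T^2k(T)\to0.\tag{6}$$

The separation then becomes arbitrarily small compared with the radius of curvature, which is the usual condition for applying (1). *Under assumption (6), every launched particle has a terminal speed. If (5) holds, this speed is $1$. If (5) fails, it is less than $1$ and strictly increasing in $V_0$.*

In fact, (2) and (6) give $0\le1-N\le\frac12C|k|T^2\to0$ on $\mathcal D$. It follows that $V-\tanh\psi\to0$ and that $\frac12V_0T\le X\le T$ for large $T$. Therefore

$$\dot\psi=\int_0^X|\kappa|N\,dX'$$

eventually lies between two positive multiples of $T|k|$, and $\psi\to\infty$ precisely when (5) holds. When the limits are finite, they increase strictly with $V_0$ by the claim above. An example satisfying both (5) and (6) is $\kappa=-1/(T^2\ln T)$ with $T_0\ge e$.

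The disagreement with Section 2.2 can be traced to the last term of (4). Its leading part $\frac12\dot kX^2V$ is quadratic in $X$ and is omitted from (1). For $\dot k\approx-2k/T$ and $X\approx VT$, however, it is approximately $-kXV^2$, which changes the factor $1-2V^2$ into $1-V^2$.

## 3 Exact deviation equation for a Kasner spacetime

An exact attractor need not have speed $0$ or $1$. Consider the vacuum metric

$$ds^2=-dt^2+t^{-2/3}dx^2+t^{4/3}(dy^2+dz^2)\tag{7}$$

and the observer at $x=y=z=0$. In its frame the magnetic part of the curvature vanishes and

$$R_{0i0j}=\frac{2}{9T^2}\,\mathrm{diag}(-2,1,1).$$

For the marginally bound radial observer in Schwarzschild spacetime, the magnetic part also vanishes, $R_{0i0j}=Mr^{-3}\,\mathrm{diag}(-2,1,1)$ and $r^3=9MT^2/2$. The two observers therefore have identical generalized Jacobi equations, and (5) holds for both.

In the totally geodesic $(t,x)$ plane, the spacelike geodesic orthogonal to the observer at time $T$ satisfies $t^{-2/3}x_X=T^{-1/3}$ and $t_X^2=(t/T)^{2/3}-1$. In terms of a parameter $\phi\ge0$,

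$$t=T\cosh^3\phi,\qquad x=3T^{4/3}\int_0^\phi\cosh^4\phi'\,d\phi',\qquad \xi:=\frac XT=\frac32(\phi+\sinh\phi\cosh\phi).\tag{8}$$

We have $t_X=\sinh\phi$, so $n^t=\cosh\phi$ and $t_T=N\cosh\phi$. Euler's relation $Tt_T+Xt_X=t$ then gives

$$N=1-\tfrac12\sinh^2\phi-\tfrac32\phi\tanh\phi.\tag{9}$$

The derivative of $x/t^{4/3}$ with respect to $\phi$ is $3N/\cosh^4\phi$. Hence (8) defines a chart wherever $N>0$.

Since $N$ decreases and $\xi$ increases with $\phi$, the equation $N=\xi$ has a unique solution $\xi_*$. It corresponds to $0.27<\phi<0.28$, so that $0.845<\xi_*<0.856$. We claim that *every particle launched along the $x$-axis has terminal speed $\xi_*$.*

Equations (3) take the form

$$T\dot\xi=N\tanh\psi-\xi,\qquad T\dot\psi=-\frac{dN}{d\xi}.$$

The first shows that $\xi$ remains below $\xi_*$. Thus $N>\xi_*$ and $V>\xi_*\tanh\psi\ge\xi_*V_0$, so $\xi$ is eventually bounded away from zero. The second equation now gives $\psi\to\infty$. Consequently $\liminf V\ge\xi_*$, which forces $\xi\to\xi_*$ and $V=N\tanh\psi\to\xi_*$, as claimed.

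It is known that particles approach the speed of light along the contracting Kasner axis when measured by the local comoving observers [10]. The speed $\xi_*$ describes this effect in the Fermi frame of a single observer.

## 4 Exact deviation equation for motion in black hole spacetimes

The symmetry axis of a Kerr black hole, $|a|\le M$, is a totally geodesic surface with

$$ds^2=-f\,dt^2+\frac{dr^2}{f},\qquad f=1-\frac{2Mr}{r^2+a^2},\qquad \kappa=\frac{f''}{2}=-\frac{2Mr(r^2-3a^2)}{(r^2+a^2)^3}.\tag{10}$$

Let the launch radius $r_0$ be outside the horizon, with $r_0^2>3a^2$ as in [3]. Then $0<f<1$, $f'>0$ and $\kappa<0$ for $r\ge r_0$. The reference observer moves outward on $r=\bar r(T)$ with specific energy $\gamma\ge1$, so that

$$u:=\frac{d\bar r}{dT}=\sqrt{\gamma^2-f(\bar r)},\qquad \dot u=-\tfrac12f'(\bar r).\tag{11}$$

We write $u_0=u(T_0)$. An observer with $\gamma<1$ falls through the horizon in finite proper time, so the question of a terminal speed does not arise for it.

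### 4.1 Fermi chart

The outward spacelike geodesic orthogonal to the observer at time $T$ has the first integrals (cf. Appendix B of [8])

$$f\,t_X=u(T),\qquad r_X=S:=\sqrt{f(r)+u^2(T)}.\tag{12}$$

Since $\gamma^2\le S^2\le1+u^2$, it exists for all $X\ge0$. Its unit normal is $n=(S/f)\partial_t+u\,\partial_r$.

Differentiation gives $S_X=f'/2$ and $S_{XX}=\kappa S$. Thus $S$ and $N$ solve the same linear equation, and their Wronskian $SN_X-NS_X$ keeps its initial value $\dot u$. It follows that the exact lapse is

$$N=S\left(\frac1\gamma+\dot u\int_0^X\frac{dX'}{S^2}\right).\tag{13}$$

This function vanishes at a finite distance on each slice, so the Fermi chart has a boundary. Nevertheless, *the chart contains the whole wedge $0\le X\le T-T_0$, and $N\to1$ uniformly on the wedge as $T\to\infty$.*

To prove this, note that $u$ is decreasing and $u^2\ge1-f(\bar r)$. Therefore

$$T-T_0\le\frac{\bar r-r_0}{\sqrt{1-f(\bar r)}},\qquad |\dot u|=\frac{M(\bar r^2-a^2)}{(\bar r^2+a^2)^2}\le\frac{1-f(\bar r)}{2\bar r}.$$

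Using $1-f(\bar r)\le2M/\bar r$, we find on the wedge

$$\frac{|\dot u|X}{\gamma}\le\varepsilon(T):=\frac1\gamma\sqrt{\frac{M}{2\bar r}}\left(1-\frac{r_0}{\bar r}\right)\le\varepsilon_0:=\frac1\gamma\sqrt{\frac{2M}{27r_0}}<1,\tag{14}$$

where the maximum is attained at $\bar r=3r_0$. Since $S\ge\gamma$, equation (13) gives the lower bound in

$$1-\varepsilon(T)\le N\le1.\tag{15}$$

The upper bound follows from (2) and $\kappa<0$. Clearly $\varepsilon(T)\to0$.

Because $N>0$, the map $(T,X)\mapsto(t,r)$ is nonsingular on the wedge. Moreover, $r_X=S$ and $r_T=Nu$ are positive, so each level set of $r$ in the wedge is a graph over an interval of $T$. Along this graph $dt/dT=N/S>0$. The map is therefore one-to-one, which completes the proof. As $N\le1$, the wedge contains $\mathcal D$, and Section 2.3 applies.

### 4.2 Radial motion

A launched particle has four-velocity $n\cosh\psi+\partial_X\sinh\psi$. Its conserved specific energy is

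$$E=S\cosh\psi+u\sinh\psi=\Gamma_0(\gamma+u_0V_0).\tag{16}$$

The rapidity increases strictly because $\kappa<0$, and it is bounded because $\cosh\psi\le E/\gamma$. Let $\psi_\infty$ be its limit. As $T\to\infty$ we have $u\to\sqrt{\gamma^2-1}$ and $S\to\gamma$, so that $E=\cosh(\psi_\infty+\operatorname{arcosh}\gamma)$.

Combining these facts with (3) and (15), we obtain the following result. *Every particle launched along the axis remains in the Fermi chart and has terminal speed*

$$V_\infty=\tanh(\operatorname{arcosh}E-\operatorname{arcosh}\gamma).\tag{17}$$

*Moreover, for all $T\ge T_0$,*

$$(1-\varepsilon_0)V_0<V(T)<V_\infty.\tag{18}$$

By (16) and (17), the map $V_0\mapsto V_\infty$ is an increasing bijection of $(0,1)$. Hence there is no attractor.

By (18), every particle ends up faster than it started. A particle with $V_0>1/\sqrt2$ does slow down at first, as (1) predicts, but it loses less than the fraction $\varepsilon_0$ of its speed and later regains all of it. For instance, if $r_0\ge2M$, then $\varepsilon_0<0.193$. In that case a particle with $V_0\ge0.88$ is faster than $1/\sqrt2$ at all times.

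For $\gamma=1$, let us also find the rate of approach. Here $S=1+O(u^2)$, so (13) and (16) give

$$N=1+\dot uX+O(u^2),\qquad \psi=\psi_\infty-u+O(u^2).$$

Equation (11) implies that $u\sim(4M/3T)^{1/3}$ and $T\dot u/u\to-1/3$. Since $X/T\to V_\infty$, it follows that

$$V(T)=V_\infty-\left(1-\tfrac23V_\infty^2\right)\left(\frac{4M}{3T}\right)^{1/3}+o(T^{-1/3}).\tag{19}$$

### 4.3 Motion in arbitrary outward directions

Now let the particle leave the observer with speed $V_0$ at an angle $\alpha\in[0,\pi/2]$ to the outward axis. On the axis, the Killing vector $\partial_t$ is tangent to the surface (10), and hence

$$E=\Gamma_0(\gamma+u_0V_0\cos\alpha)>1.\tag{20}$$

It is shown in Appendix B that the particle escapes with asymptotic polar angle $\theta_\infty$, where $|\theta_\infty|<\pi$. The result of Appendix A then applies: the Fermi velocity converges to the special-relativistic relative velocity of the two asymptotic four-velocities. Taking their scalar product, we conclude that *the terminal Fermi velocity $\mathbf V_\infty$ exists, and its Lorentz factor $\Gamma_\infty=(1-|\mathbf V_\infty|^2)^{-1/2}$ is*

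$$\Gamma_\infty=\gamma E-\sqrt{(\gamma^2-1)(E^2-1)}\,\cos\theta_\infty.\tag{21}$$

*In particular, for $\gamma=1$,*

$$\Gamma_\infty=\Gamma_0(1+u_0V_0\cos\alpha),\qquad u_0^2=\frac{2Mr_0}{r_0^2+a^2}.\tag{22}$$

By Appendix B, the right-hand side of (21) is real analytic in $(V_0,\alpha)$. It is not constant, since it reproduces (17) at $\alpha=0$. Therefore, *for every $\gamma\ge1$, the outward launch velocities that lead to any prescribed terminal speed form a set of measure zero.*

## 5 Discussion

We have determined the terminal speed of free relative motion in the Kerr field without expanding in the separation or in $M/r_0$. The critical speed $1/\sqrt2$ keeps its local meaning, since it fixes the sign of the initial Fermi acceleration along the axis. It has no special role at late times. For the marginally bound observer, a particle launched along the axis with $\Gamma_0=\sqrt2$ ends with $\Gamma_\infty=\sqrt2+u_0$.

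The comparison with Kasner spacetime shows that the curvature on the reference worldline cannot determine the terminal speed. One generalized Jacobi equation, with its attractor at $1/\sqrt2$, belongs to two vacuum spacetimes. One of them has an attractor at $\xi_*\approx0.85$ and the other has none.

For a force-free jet in a marginally bound medium, (22) gives $\Gamma_0\le\Gamma_\infty<2\Gamma_0$, so an ultrarelativistic outflow is ultrarelativistic in the limit. For a transverse launch, $\Gamma_\infty=\Gamma_0$ exactly. The transverse acceleration found in [5] from the truncated equation thus produces no terminal gain.

These conclusions concern test particles, and plasma forces have been ignored. For motion off the axis we have established the late-time behavior only, with no counterpart of the bound (18). Observers at rest on the axis are considered in Appendix C.

## Appendix A Fermi coordinates at late times

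Consider a stationary metric in coordinates $(t,\mathbf x)$ such that, for large $r=|\mathbf x|$,

$$g-\eta=O(r^{-1}),\qquad \partial g=O(r^{-2}),\qquad \partial^2g=O(r^{-3}).$$

The Kerr metric has this form in the Cartesian coordinates built from the Boyer–Lindquist coordinates. Norms below are Euclidean, boldface denotes spatial parts, and $C$ and $b$ denote positive constants.

Let $z(T)$ and $y(\tau)$ be future-directed timelike geodesics parametrized by proper time, the first being the observer. Assume that at late times

$$\rho:=|\mathbf z|\ge bT^{2/3},\qquad \mathbf z/\rho\to\mathbf e,\qquad |\mathbf y|\ge b\tau.$$

The observers of Section 4 satisfy the first two conditions. Conservation of energy bounds both four-velocities, and the connection coefficients are integrable along both curves. By Gronwall's inequality, the observer's parallel tetrad $\lambda_{(\mu)}$ converges to a Lorentz frame $\Lambda_{(\mu)}$. Likewise, $dy/d\tau$ converges to a vector

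$$P=(E,\mathbf p)=\Gamma_\infty\left(\Lambda_{(0)}+w^i\Lambda_{(i)}\right),\qquad \mathbf p\ne0.$$

We claim that *if $\mathbf p$ is not a negative multiple of $\mathbf e$, then the particle eventually lies in a Fermi chart of the observer, and $d\mathbf X/dT\to\mathbf w$.*

The chart is given by the map $F(T,\mathbf X)=\exp_{z(T)}(X^i\lambda_{(i)})$ on the convex set

$$\mathcal C=\{(T,\sigma\mathbf v):\ T\ge T_1,\ 0\le\sigma\le T,\ |\mathbf v-\mathbf w|\le\delta\},$$

where $\delta$ is small and $T_1$ is large. This set contains the reference worldline for $T\geq T_1$. It selects the direct connecting geodesics, as opposed to those that wind around the source.

We first show that these geodesics stay far from the source. Choose a unit vector $\mathbf m$ with $\mathbf m\cdot\mathbf e>0$ and $\mathbf m\cdot\mathbf p>0$. The straight line $\mathbf q(\sigma)=\mathbf z+\sigma v^i\boldsymbol\lambda_{(i)}$ satisfies

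$$\mathbf q(\sigma)=\Big(1-\frac\sigma T\Big)\mathbf z+\frac\sigma T\,\mathbf q(T),\qquad \frac{\mathbf q(T)}T=\frac{\mathbf p}{\Gamma_\infty}+O(\delta)+o(1).$$

Since $\rho/T$ is bounded, we have $\mathbf m\cdot\mathbf q(\sigma)\ge2b(\rho+\sigma)$ for $0\le\sigma\le T$, after decreasing $b$ if necessary.

Let $\zeta(\sigma)=F(T,\sigma\mathbf v)$. As long as $|\zeta'-\zeta'(0)|\le b$, we have $|\boldsymbol\zeta|\ge b(\rho+\sigma)$. The geodesic equation then gives $|\zeta''|\le C(\rho+\sigma)^{-2}$, and hence $|\zeta'-\zeta'(0)|\le C/\rho<b$ for large $T_1$. By continuity, $\zeta$ exists and obeys these bounds on all of $[0,T]$.

Next, a variation $J$ of $\zeta$ through geodesics satisfies the linearized equation, so that

$$|J''|\le C(\rho+\sigma)^{-2}|J'|+C(\rho+\sigma)^{-3}|J|.$$

Put $\mu=\max|J'|$ and use $|J|\le|J(0)|+\mu\sigma$. Integration gives $|J'-J'(0)|\le C\mu/\rho+C|J(0)|/\rho^2$. For large $\rho$ the term containing $\mu$ can be absorbed, with the result

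$$|J'-J'(0)|\le C\left(\frac{|J'(0)|}{\rho}+\frac{|J(0)|}{\rho^2}\right).\tag{A1}$$

For variation of $v^i$ we have $J=\sigma\,\partial F/\partial X^i$, with $J(0)=0$ and $J'(0)=\lambda_{(i)}$. For variation of $T$ we have $J=\partial F/\partial T$, with $J(0)=\lambda_{(0)}$ and $J'(0)=v^i\,d\lambda_{(i)}/dT=O(\rho^{-2})$. Thus (A1) yields, uniformly on $\mathcal C$,

$$\frac{\partial F}{\partial X^i}=\lambda_{(i)}+O(\rho^{-1}),\qquad \frac{\partial F}{\partial T}=\lambda_{(0)}+O(T\rho^{-2}).\tag{A2}$$

Since $T\rho^{-2}=O(T^{-1/3})$, the derivative of $\Phi:=\Lambda^{-1}F$ tends uniformly to the identity. We may assume that $\|d\Phi-I\|\le1/2$ on $\mathcal C$. By convexity $F$ is then one-to-one, so it defines a chart, in which the metric tends to $\eta$.

Finally, put $Q_\tau=\tau\Gamma_\infty(1,\mathbf w)$. For large $\tau$, the set $\mathcal C$ contains a ball about $Q_\tau$ with radius proportional to $\tau$. By the contraction principle, its image under $\Phi$ contains the ball of half that radius about $\Phi(Q_\tau)$. Both $\Phi(Q_\tau)$ and $\Lambda^{-1}y(\tau)$ equal $Q_\tau+o(\tau)$, so $y(\tau)$ lies in the chart. Its Fermi coordinates satisfy

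$$\frac{d(T,\mathbf X)}{d\tau}=(dF)^{-1}\frac{dy}{d\tau}\to\Gamma_\infty(1,\mathbf w).$$

This proves the claim.

Exact Fermi charts have previously been constructed for the de Sitter and Gödel spacetimes [8], for a class of static spacetimes [11], for comoving Robertson–Walker observers [12] and for static Schwarzschild observers [13]. The Fermi velocity of a distant particle was defined intrinsically by Bolós, who also computed it numerically in Schwarzschild and Kerr examples [14]. A covariant treatment of the higher orders of the deviation equation is given in [15].

## Appendix B Geodesics that leave the Kerr axis

A geodesic that meets the axis has zero axial angular momentum. Let $p_\perp=\Gamma_0V_0\sin\alpha$ and $\ell=p_\perp\sqrt{r_0^2+a^2}$, and define $\nu$ by $d\tau=(r^2+a^2\cos^2\theta)\,d\nu$. Carter's equations [16] for the particle of Section 4.3 are

$$\Big(\frac{dr}{d\nu}\Big)^2=\mathcal R:=(r^2+a^2)^2\Big[E^2-f(r)\Big(1+\frac{\ell^2}{r^2+a^2}\Big)\Big],\qquad \Big(\frac{d\theta}{d\nu}\Big)^2=\ell^2-a^2(E^2-1)\sin^2\theta.$$

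Here $\theta$ is allowed to change sign if the particle crosses the axis.

By (20), $E^2-1\ge\Gamma_0^2-1\ge p_\perp^2$. Since $f<1$, it follows that

$$\mathcal R>p_\perp^2(r^2+a^2)(r^2-r_0^2)\ge0\qquad(r\ge r_0).$$

Initially $dr/d\tau=\Gamma_0(u_0+\gamma V_0\cos\alpha)>0$. The particle therefore has no radial turning point, and it escapes with $dr/d\tau\to\sqrt{E^2-1}>0$. The total parameter interval is $\nu_\infty=\int_{r_0}^\infty\mathcal R^{-1/2}dr$, and

$$|\theta_\infty|\le\ell\nu_\infty\le\int_{r_0}^\infty\frac{\sqrt{r_0^2+a^2}\;dr}{r\sqrt{r^2-r_0^2}}=\frac\pi2\sqrt{1+\frac{a^2}{r_0^2}}<\pi.$$

Since $|\theta_\infty|$ is the angle between $\mathbf p$ and $\mathbf e$, the hypotheses of Appendix A hold.

In the variable $1/r$, the integrand of $\nu_\infty$ is the inverse square root of a polynomial that is positive on $[0,1/r_0]$. Hence $\nu_\infty$ is analytic in $(V_0,\alpha)$. The same is true of $\theta_\infty=\theta(\nu_\infty)$, because $\theta$ solves the analytic initial value problem

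$$\theta''=-a^2(E^2-1)\sin\theta\cos\theta,\qquad\theta(0)=0,\quad\theta'(0)=\ell.$$

## Appendix C Observers at rest

For an observer held at rest on the axis, the truncated equations predict that sufficiently fast outgoing particles are accelerated to nearly the speed of light [17]. It was suggested in [18] that such particles reach a boundary of the exact chart where $g_{00}=0$.

The exact chart on the axis is elementary, as it is for $a=0$ [13, 14]. The curves $t=\text{constant}$ of (10) are geodesics orthogonal to the observer. With $f_0=f(r_0)$, we therefore have

$$T=\sqrt{f_0}\,t,\qquad X=\int_{r_0}^r\frac{dr'}{\sqrt{f(r')}},\qquad N=\sqrt{\frac{f(r)}{f_0}}.$$

These coordinates cover the entire outward axis, where $N\ge1$, so there is no such boundary in that direction.

Equations (3) hold for any lapse and give $N\cosh\psi=\Gamma_0$. The measured Lorentz factor thus decreases outward. The particle escapes if and only if $V_0^2\ge1-f_0$, and its terminal Fermi speed is then $f_0^{-1}(V_0^2-1+f_0)^{1/2}$. This is again strictly increasing in $V_0$.
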